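\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}

\title{A Nekrasov-Type Formula and Hilbert Scheme Integrals for Virasoro Irregular Conformal Blocks of Ranks One and Two}
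\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We expand the rank-one Virasoro irregular conformal block of type $(0,0,1)$, at its irregular singular point and with general central charge, as a sum over two partitions in which every term is a ratio of products of linear factors. Nagoya's recent formula for this block involves four partitions, shifted Jack polynomials, and Jack transition coefficients. Our sum is the fixed-point expansion of the integral of a single Euler class over products of two Hilbert schemes of points on $\mathbb C^2$. Removing one factor from this class and integrating over the loci of double points gives the rank-two block of type $(0,2)$. We also obtain an expansion of the regular four-point block, different from the AGT expansion, that degenerates to the rank-one formula term by term. The proof compares a tridiagonal differential system for screening integrals with Dyson--Schwinger equations for the sum over partitions.
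\end{abstract}

\section{Introduction}
\label{sec:introduction}

By the AGT correspondence \cite{AGT,AFLT}, a regular Virasoro conformal block is essentially a Nekrasov partition function. Its coefficients are then integrals of Euler classes over instanton moduli spaces, and each torus-fixed point contributes a ratio of products of linear factors. We look for formulas with these two properties for blocks expanded at an irregular singular point. Such a block is a confluent limit of regular blocks \cite{LNR,NN}, but the limit cannot be taken in the individual terms of the Nekrasov sum.

The basic examples are built from the irregular vertex operators of Nagoya \cite{Nagoya2015}:
\[
 \langle\Delta_\infty|\Phi^\Delta_{\Lambda',\Lambda}(z)\ket\Lambda
 =z^\kappa e^{\beta_1/z}B_1(z),
 \qquad
 \langle0|\Phi^\Delta_{\Lambda',\Lambda}(z)\ket\Lambda
 =z^\kappa e^{\beta_2/z^2}B_2(z).
\]
Here $\ket\Lambda$ has rank one in the first case and rank two in the second, and $B_r(z)$ is a formal power series with constant term one. These blocks, of types $(0,0,1)$ and $(0,2)$, govern the expansions at infinity of the Painlev\'e~V and IV tau functions \cite{Nagoya2015,NN}.

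The closest earlier result is due to Nagoya \cite{Nagoya2026}, who proved his conjecture \cite{Nagoya2016} on $B_1$ at $c=1$ and extended it to general central charge. His formula is a sum over partitions $\nu\subseteq\lambda$ and $\eta\subseteq\mu$. Each term contains two values of shifted Jack polynomials and a further sum of products of Jack transition coefficients. He also realized $B_1$ as a matrix element of three operators on the Fock space of the Hilbert schemes. For $B_2$, Cheng, Haghighat, and Senghaas \cite[Theorem~9.1]{CHS} have expressed the coefficients through moments of a Laguerre and a Gaussian ensemble.

We show that two partitions suffice for $B_1$, and that no Jack polynomials are needed. Write $c=1-6\epsilon^2/\theta$ with $\epsilon=1-\theta$. For a box $s=(i,j)$ of a partition $\lambda$, with arm $a(s)$ and leg $\ell(s)$, put $\ct(s)=j-1-\theta(i-1)$. Define
\begin{equation}
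 (u)_\lambda=\prod_{s\in\lambda}(u+\ct(s)),
 \qquad
 h_\lambda=\prod_{s\in\lambda}
 \bigl(a(s)+\theta\ell(s)+1\bigr)\bigl(a(s)+\theta\ell(s)+\theta\bigr),
 \label{eq:hook}
\end{equation}
and
\begin{equation}
 E_{\lambda,\mu}(u)=(u)_\lambda(u)_\mu
 \prod_{s\in\lambda}\prod_{t\in\mu}S\bigl(u+\ct(s)+\ct(t)\bigr),
 \qquad
 S(v)=\frac{(v+1)(v-\theta)}{v(v+\epsilon)}.
 \label{eq:E}
\end{equation}
Our main formula, proved in Theorem~\ref{thm:rank-one}, is
\begin{equation}
 B_1(z)=\sum_{\lambda,\mu}(-z)^{|\lambda|}z^{|\mu|}\,
 \frac{\prod_{i=1}^4(x_i)_\lambda(\epsilon-x_i)_\mu}
      {h_\lambda\,h_\mu\,E_{\lambda,\mu}(\epsilon)}.
 \label{eq:intro-main}
\end{equation}
The parameters $x_1,\dots,x_4$ encode the conformal data as in \eqref{eq:dictionary}. The interaction \eqref{eq:E} depends on sums of contents, whereas the Nekrasov factor depends on differences. Factors of this shape occur in the Selberg average of two Jack polynomials \cite{AFLT}.

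There are companions of \eqref{eq:intro-main} in both neighbouring ranks. In rank two, one drops $x_4$ and inserts one coefficient of a Jack function for each partition (Theorem~\ref{thm:rank-two}). In rank zero, let $B_0$ be the normalized regular four-point block with intermediate weight $(\sigma^2-\epsilon^2)/4\theta$. Then
\begin{equation}
 B_0(z)=(1-z)^A\sum_{\lambda,\mu}z^{|\lambda|+|\mu|}\,
 \frac{\prod_{i=1}^4(x_i)_\lambda(\epsilon-x_i)_\mu}
      {h_\lambda\,h_\mu\,E_{\lambda,\mu}(\epsilon)\,
       (\epsilon+\sigma)_\lambda(\epsilon-\sigma)_\mu}
 \label{eq:intro-regular}
\end{equation}
with an explicit exponent $A$. Unlike the terms of the AGT expansion, these terms have poles in $\sigma$ only at the Kac values. Each of them tends to the corresponding term of \eqref{eq:intro-main} in the confluent limit.

The two irregular formulas have a common geometric form. Let $H_k^{(r)}\subset\Hilb^{rk}(\mathbb C^2)$ be the closure of the set of unions of $k$ disjoint punctual subschemes of length $r$, so that $H_k^{(1)}=\Hilb^k(\mathbb C^2)$. Theorem~\ref{thm:Hilbert} states that
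\begin{equation}
 B_r(z)=\sum_{k,l\ge0}(-1)^l\Bigl(\frac{z^r}{r}\Bigr)^{k+l}
 \int_{H_k^{(r)}\times H_l^{(r)}}
 \frac{\prod_{i=1}^{5-r}e(\mathcal W\otimes\mathbb C_{x_i})}{e(\mathcal E)},
 \qquad r=1,2.
 \label{eq:intro-Hilbert}
\end{equation}
Here $\mathcal W$ is a sum of tautological bundles, and $\mathcal E$ is built from the derived tensor product of the two universal ideal sheaves.

For the proof we first specialize two parameters, as in \cite{Nagoya2026}, so that the block becomes a screening integral with $m+n$ variables. Instead of expanding its kernel, we use that the integral is an end component of a solution of a tridiagonal differential system of size $m+n+1$. This system goes back to Aomoto and Forrester \cite{Aomoto,Forrester,FR}. We then construct a solution of the same system from a sum over partitions. Here we use the pole cancellation behind Nekrasov's $qq$-characters \cite{Nekrasov}, with a $Q$-observable inserted as in Jeong, Lee, and Nekrasov \cite{JLN}. The resulting equations close when $E_{\lambda,\mu}(\epsilon)$ is replaced by $E_{\lambda,\mu}(-\theta)$, and the series \eqref{eq:intro-main} reappears in the end component once a column is removed from $\mu$. Rank two follows from a translation identity and a Laguerre-to-Hermite limit.

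Two related ideas should be mentioned. Awata et al.\ \cite{Awata} use a similar truncation to compare affine Laumon partition functions with Jackson integrals. For $m=n=1$, the sum in \eqref{eq:intro-regular} is an Euler transform of a product of two Gauss series, and the Dotsenko--Fateev equation was related to such products by Ebisu et al.\ \cite{Ebisu}.

All identities below are identities of formal series whose coefficients are rational in $\theta$. Individual terms can have poles at positive rational $\theta$, in particular at $c=1$. There one must add the terms of a given degree before specializing. We claim no product formula for the Jack coefficients in rank two, and we do not treat higher ranks or several irregular vertex operators.

Section~\ref{sec:blocks} defines the blocks and fixes the parameters. Section~\ref{sec:screening} represents them by screening integrals and derives the differential system. Section~\ref{sec:expansion} proves the three expansions, and Section~\ref{sec:hilbert} proves \eqref{eq:intro-Hilbert}.

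\section{Virasoro irregular conformal blocks}
\label{sec:blocks}

\subsection{Irregular vertex operators}

Let $L_k$, $k\in\mathbb Z$, be the Virasoro generators at central charge $c$. For $r\ge0$ and $\Lambda=(\Lambda_r,\dots,\Lambda_{2r})$, let $M^{[r]}_\Lambda$ be the module generated by a vector $\ket\Lambda$ subject only to
\[
 L_k\ket\Lambda=\Lambda_k\ket\Lambda\quad(r\le k\le2r),
 \qquad L_k\ket\Lambda=0\quad(k>2r).
\]
The ordered monomials in the $L_k$ with $k<r$, applied to $\ket\Lambda$, form its PBW basis. A vertex operator $\Phi(z)=\Phi^\Delta_{\Lambda',\Lambda}(z)$ from $M^{[r]}_\Lambda$ to $M^{[r]}_{\Lambda'}$ is defined by
\begin{align}
 [L_k,\Phi(z)]&=z^k\bigl(z\partial_z+(k+1)\Delta\bigr)\Phi(z),
 \label{eq:commutator}\\
 \Phi(z)\ket\Lambda
 &=z^\kappa\exp\Bigl(\sum_{j=1}^r\beta_jz^{-j}\Bigr)\sum_{k\ge0}v_kz^k,
 \qquad v_0=\ket{\Lambda'},\quad v_k\in M^{[r]}_{\Lambda'}.
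 \label{eq:vertex-expansion}
\end{align}
For $r=0$ one takes $\kappa=\Lambda_0'-\Delta-\Lambda_0$. If the target Verma module is irreducible, the operator then exists and is unique, and the $v_k$ are rational in the parameters with Kac determinants as denominators. For $r\ge1$ we use the following result, in the form recalled in \cite[Section~2.1]{Nagoya2026}.

\begin{theorem}[Nagoya, {\cite[Theorem~2.12]{Nagoya2015}}]
\label{thm:existence}
Let $r\ge1$ and $\Lambda_{2r}\ne0$. For each $\Delta$ and $\beta_r$ there is exactly one vertex operator, and $\Lambda'_k=\Lambda_k-\delta_{k,r}r\beta_r$. The PBW coefficients of every $v_k$ are polynomials in $c,\Delta,\beta_r,\Lambda_r,\dots,\Lambda_{2r},\Lambda_{2r}^{-1}$.
\end{theorem}

For $r=0,1,2$, let $\varphi_r$ be the linear functional on $M^{[r]}_{\Lambda'}$ with $\varphi_r(\ket{\Lambda'})=1$ and
\begin{equation}
 \begin{aligned}
 \varphi_0\circ(L_{-k}-L_0)&=(k\Delta_1-\Delta_\infty)\varphi_0&&(k\ge1),\\
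 \varphi_1\circ L_{-k}&=\delta_{k,0}\Delta_\infty\varphi_1&&(k\ge0),\\
 \varphi_2\circ L_{-k}&=0&&(k\ge-1).
 \end{aligned}
 \label{eq:functionals}
\end{equation}
These conditions determine its values on the PBW basis. In bra notation, the three functionals are $\langle\Delta_\infty|\Phi^{\Delta_1}(1)$, $\langle\Delta_\infty|$, and the vacuum $\langle0|$.

\begin{definition}
The normalized conformal block of rank $r\in\{0,1,2\}$ is
\[
 B_r(z)=\sum_{k\ge0}\varphi_r(v_k)z^k.
\]
\end{definition}

\subsection{Parameters and factorized weights}

Put
\[
 \epsilon=1-\theta,\qquad c=1-\frac{6\epsilon^2}{\theta},\qquad
 \Delta[v]=\frac{v^2-\epsilon^2}{4\theta},
\]
and abbreviate $X=x_1+x_2-\epsilon$ and $X'=x_3+x_4-\epsilon$. We set $\Delta=\Delta[x_1-x_2]$ in every rank, $\Delta_\infty=\Delta[x_3-x_4]$ for $r\le1$, and
\begin{equation}
 \begin{aligned}
 r=0:\quad&\Lambda_0=\Delta[\sigma-X],\qquad \Lambda_0'=\Delta[\sigma],
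      \qquad \Delta_1=\Delta[\sigma-X'],\\
 r=1:\quad&\Lambda=\Bigl(\frac{X'-X}{2\theta},\frac1{4\theta}\Bigr),
      \qquad \beta_1=-\frac{X}{2\theta},\\
 r=2:\quad&\Lambda=\Bigl(\frac{2x_3-x_1-x_2}{2\theta},0,\frac1{4\theta}\Bigr),
      \qquad \beta_2=-\frac{X}{4\theta}.
 \end{aligned}
 \label{eq:dictionary}
\end{equation}
The values $\Lambda_{2r}=1/4\theta$, and $\Lambda_3=0$ in rank two, fix the affine freedom in the coordinate $1/z$. At $\theta=1$ they are the normalizations of \cite{Nagoya2015,NN}. All remaining conformal data are arbitrary. In the notation of \cite{Nagoya2026}, one has $\gamma_+c_1=1$ and $(x_1,x_2,x_3,x_4)=(x_-,x_+,\epsilon-y_-,\epsilon-y_+)$.

With the products \eqref{eq:hook} and \eqref{eq:E}, define
\begin{equation}
 W_k(\lambda,\mu)=\frac{\prod_{i=1}^k(x_i)_\lambda(\epsilon-x_i)_\mu}
 {h_\lambda h_\mu E_{\lambda,\mu}(\epsilon)},\qquad k=3,4.
 \label{eq:weights}
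\end{equation}
For irrational $\theta$, the products $h_\lambda$, $E_{\lambda,\mu}(\epsilon)$, and $E_{\lambda,\mu}(-\theta)$ are finite and nonzero.

As an illustration, let $F_+=\prod_{i=1}^4x_i$ and $F_-=\prod_{i=1}^4(\epsilon-x_i)$. The two terms of degree one and the five terms of degree two in \eqref{eq:intro-main} add up to
\[
 b_1=\frac{F_--F_+}{\theta\epsilon},\qquad
 b_2=\frac{b_1(b_1-X-X')}{2}+\frac{F_++F_-}{\theta}.
\]
Under \eqref{eq:dictionary}, these agree with the coefficients computed from the Virasoro relations in \cite[Section~2.2]{Nagoya2026}.

\section{Screening integral}
\label{sec:screening}

The integral representations in this section are known. The regular case is the Dotsenko--Fateev integral \cite{DF}. For the irregular cases see \cite[Proposition~2.2]{NN}, \cite[Section~3]{Nagoya2026}, and \cite[Theorem~9.1]{CHS}. We need only a termwise version, which we prove for the three ranks together.

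\subsection{Free field realization}

Let $[a_k,a_l]=k\delta_{k+l,0}$ and $\gamma_+=\sqrt{2\theta}$. The operators
\[
 L_k=\frac12\sum_{l\in\mathbb Z}{:}a_{k-l}a_l{:}
     +\frac{\epsilon}{\gamma_+}(k+1)a_k
\]
have central charge $c$. Let $\ket p_r$ satisfy $a_0\ket p_r=p\ket p_r$ and $a_k\ket p_r=\delta_{k,r}\gamma_+^{-1}\ket p_r$ for $k\ge1$. For $r=1,2$, the Fock module $\mathbb C[a_{-1},a_{-2},\dots]\ket p_r$ is isomorphic to $M^{[r]}_\Lambda$, where
\[
 \Lambda_r=\frac{\gamma_+p+(r+1)\epsilon}{2\theta},\qquad
 \Lambda_{2r}=\frac1{4\theta},
\]
and $\Lambda_3=0$ if $r=2$. For $r=0$ the same holds with $\Lambda_0=\Delta[\gamma_+p+\epsilon]$, provided that this Verma module is irreducible. The operator
\[
 V_\gamma(z)=\exp\Bigl(\gamma\sum_{k\ge1}\frac{a_{-k}}kz^k\Bigr)
 e^{\gamma q}z^{\gamma a_0}
 \exp\Bigl(-\gamma\sum_{k\ge1}\frac{a_k}kz^{-k}\Bigr),
\]
where $e^{\gamma q}$ shifts $p$ by $\gamma$, satisfies \eqref{eq:commutator} with weight $\Delta[\gamma_+\gamma+\epsilon]$. In particular, the screening current $S_+=V_{\gamma_+}$ obeys
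\begin{equation}
 [L_k,S_+(\zeta)]=\partial_\zeta\bigl(\zeta^{k+1}S_+(\zeta)\bigr).
 \label{eq:screening}
\end{equation}
For these facts see \cite[Section~3.1]{Nagoya2026} and \cite[Section~2.3]{NN}.

Fix integers $m,n\ge1$ and put $N=m+n$. Choose real numbers $\theta,a,b,b'$, with $b'=0$ if $r\ge1$ and $b=0$ if $r=2$. Those not set to zero are taken greater than one and algebraically independent over $\mathbb Q$. Define
\[
 \gamma=\frac a{\gamma_+},\quad \gamma_1=\frac{b'}{\gamma_+},\quad
 \gamma_+p'=-b-b'-2-2(n-1)\theta,\quad p=p'-\gamma-m\gamma_+.
\]
The \emph{screening specialization} is
\begin{equation}
 \begin{gathered}
 x_1=m\theta,\qquad x_2=a+1+(m-1)\theta,\\
 x_3=\epsilon-n\theta,\qquad x_4=-b-n\theta,\qquad
 \sigma=\gamma_+p'+\epsilon.
 \end{gathered}
 \label{eq:specialization}
\end{equation}
Then $X=a+2m\theta$ and $b'=X'-\sigma-\epsilon$. The momenta $p$ and $p'$ give the source and target modules prescribed by \eqref{eq:dictionary}. The operator $V_\gamma$ has weight $\Delta$, and for $r=0$ the operator $V_{\gamma_1}$ has weight $\Delta_1$.

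\subsection{The termwise integral and the conformal block}

Consider
\[
 \begin{gathered}
 \mathcal U=\prod_{i=1}^N(\zeta_i-z)^a\,w(\zeta_i)
 \prod_{i<i'}(\zeta_i-\zeta_{i'})^{2\theta},\\
 w(\zeta)=\begin{cases}
 \zeta^{\gamma_+p}(\zeta-1)^{b'},&r=0,\\
 \zeta^{\gamma_+p}e^{-1/(r\zeta^r)},&r=1,2,
 \end{cases}
 \end{gathered}
\]
and substitute
\begin{equation}
 \zeta_i=\frac z{1+z^r\xi_i}\quad(1\le i\le m),\qquad
 \zeta_{m+j}=\frac1{\eta_j}\quad(1\le j\le n).
 \label{eq:substitution}
\end{equation}
Up to a constant factor, $\mathcal U\,d^N\zeta=\Pi(z)\,\mathcal D(z;\xi,\eta)\,d^m\xi\,d^n\eta$. Here
\[
 \Pi(z)=z^{m(\gamma_+p+(r+1)x_2)}e^{-m/(rz^r)},
\]
with the exponential omitted for $r=0$, and
\begin{equation}
 \begin{aligned}
 \mathcal D={}&\prod_{i<i'}|\xi_i-\xi_{i'}|^{2\theta}
 \prod_{j<j'}|\eta_j-\eta_{j'}|^{2\theta}
 \prod_{i,j}(1+z^r\xi_i-z\eta_j)^{2\theta}\\
 &\times\prod_i\xi_i^a\,w_1(\xi_i)\prod_j(1-z\eta_j)^a\,w_2(\eta_j).
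 \end{aligned}
 \label{eq:density}
\end{equation}
Each $\xi_i$ ranges over $(0,\infty)$, and the remaining data are
\[
 \begin{array}{c|c|c|c}
 r&w_1(\xi)&w_2(\eta)&\text{range of }\eta_j\\ \hline
 0&(1+\xi)^b(1+\xi-z)^{b'}&\eta^b(1-\eta)^{b'}&(0,1)\\
 1&(1+z\xi)^be^{-\xi}&\eta^be^{-\eta}&(0,\infty)\\
 2&e^{-\xi-z^2\xi^2/2}&e^{-\eta^2/2}&\mathbb R
 \end{array}
\]
Write $\mathcal D=\mathcal D_0G_r$, where $\mathcal D_0=\mathcal D|_{z=0}$ is a product of a $\xi$-part and an $\eta$-part. The coefficients of $G_r=1+O(z)$ are polynomials in $\xi$ and $\eta$, and also in the $(1+\xi_i)^{-1}$ if $r=0$.

We define $\int F\,\mathcal U\,d^N\zeta$ by expanding $F\mathcal D$ in $z$ at fixed $\xi,\eta$, integrating each coefficient, and multiplying by $\Pi(z)$. The normalized average against $\mathcal D_0$ is denoted by $\mathbb E$. The coefficients of the insertions $F$ used below have at most simple poles along the diagonals and at the finite endpoints. For $r\ge1$, all these integrals converge absolutely.

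For $r=0$, the weight $\mathcal D_0$ contains $(1+\xi_i)^d$ with $d=b+b'+2n\theta$. We define the $\xi$-integrals by meromorphic continuation in this exponent from $d\ll0$. After symmetrization they are Selberg integrals with polynomial insertions in the variables $(1+\xi_i)^{-1}$. By Kadell's formula \cite{Kadell}, they are finite combinations of quotients of Gamma functions whose arguments are integral combinations of $1,a,d,\theta$. Algebraic independence therefore makes them finite at our value of $d$, and gives $\int\mathcal D_0\ne0$.

Two rules hold for this integral.
\begin{enumerate}
\item[(R1)] One has $\int\partial_{\zeta_i}(F\mathcal U)\,d^N\zeta=0$ for $i\le m$. The same holds for $i=m+j$ if the coefficients of $\eta_j^2F$ are polynomial in $\eta_j$. Here $F$ is assumed to have no poles along the diagonals or at $\xi_i=0$.
\item[(R2)] The derivative $\partial_z$, taken at fixed $\zeta$, commutes with the integral.
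\end{enumerate}
Indeed, each coefficient in (R1) is the derivative in $\xi_i$ or $\eta_j$ of a $C^1$ function that vanishes at both ends of the interval. For $r=0$ this is true when $d\ll0$, and the identity persists under continuation. For (R2), the $z$-derivatives of the density at fixed $\xi$ and at fixed $\zeta$ differ by $\sum_{i\le m}\partial_{\zeta_i}\bigl((\partial_z\zeta_i)F\mathcal U\bigr)$, whose integral vanishes by (R1).

\begin{proposition}[Conformal block]
\label{prop:block}
Under \eqref{eq:specialization}, one has
\[
 B_r(z)=(1-z)^{ab'/2\theta}\,\mathbb E[G_r],\qquad r=0,1,2.
\]
\end{proposition}

\begin{proof}
Apply $V_\gamma(z)S_+(\zeta_1)\cdots S_+(\zeta_m)$ to $F(a_{-1},a_{-2},\dots)\ket p_r$, where $F$ is a polynomial. Normal ordering gives a scalar factor times
\[
 F\Bigl(a_{-k}-\gamma z^{-k}-\gamma_+\sum_{i\le m}\zeta_i^{-k}\Bigr)
 \exp\Bigl[\sum_{k\ge1}\frac{a_{-k}}k
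 \Bigl(\gamma z^k+\gamma_+\sum_{i\le m}\zeta_i^k\Bigr)\Bigr]\ket{p'}_r.
\]
Under \eqref{eq:substitution}, this vector is a Laurent series in $z$ with coefficients in the Fock module. The scalar factor, including the Jacobian, has leading term
\[
 z^{\gamma p}e^{-a/(2\theta rz^r)}\,\Pi(z)
\]
times the $\xi$-part of $\mathcal D_0$, again with no exponential for $r=0$. Integrate termwise over $\xi$. By \eqref{eq:screening} and the rules (R1), (R2) in the $\xi$-variables, the resulting operator satisfies \eqref{eq:commutator}. Up to a nonzero constant it has the form \eqref{eq:vertex-expansion}, with $\beta_r=-X/2r\theta$ if $r\ge1$. By uniqueness it is a nonzero multiple of $\Phi(z)$.

Next let $p_\infty=p'+\gamma_1+n\gamma_+$, let $\langle p_\infty|$ be the Fock vacuum functional, and consider
\[
 v\longmapsto\int\langle p_\infty|S_+(\zeta_{m+1})\cdots S_+(\zeta_N)
 V_{\gamma_1}(1)\,v\;d\zeta_{m+1}\cdots d\zeta_N.
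\]
After normalization, it sends $F(a_{-k})\ket{p'}_r$ to $\mathbb E\bigl[F(-\gamma_1-\gamma_+\sum_j\eta_j^k)\bigr]$. For $k\le1$, the commutators \eqref{eq:screening} integrate to zero by (R1). Since $\gamma_+p_\infty=-b-2\epsilon$, the vector $\langle p_\infty|$ has highest weight $\Delta[x_3-x_4]$. For $r=2$ this weight is zero and also $\langle p_\infty|L_1=0$. For $r=0$ one has $[L_{-k}-L_0,V_{\gamma_1}(1)]=-k\Delta_1V_{\gamma_1}(1)$. The normalized functional therefore satisfies \eqref{eq:functionals} and equals $\varphi_r$.

Finally, apply $\varphi_r$ to the vector above with $F=1$. The exponential becomes
\[
 (1-z)^{\gamma\gamma_1}\prod_{i\le m}(1-\zeta_i)^{b'}
 \prod_j(1-z\eta_j)^a\prod_{i\le m}\prod_j(1-\zeta_i\eta_j)^{2\theta}.
\]
The last three products supply the remaining factors of $\mathcal U$, and $\gamma\gamma_1=ab'/2\theta$.
\end{proof}

\subsection{A tridiagonal differential system}

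In this subsection $r\in\{0,1\}$. Put $\delta=r-1$ and $\nu_j=-j\theta$, and define
\begin{equation}
 \begin{aligned}
 f(v)&=(v+x_1)(v+x_2)(v+x_3-1)(v+x_4)=v^4+f_1v^3+\cdots,\\
 g(v)&=\begin{cases}-v-\sigma,&r=0,\\ 1,&r=1.\end{cases}
 \end{aligned}
 \label{eq:fg}
\end{equation}
Thus $g$ has slope $\delta$. Consider the system
\begin{equation}
 \theta z(z+\delta)\Psi_j'
 =zf(\nu_{j-1})\Psi_{j-1}
 +\nu_j\bigl\{g(\nu_j)+z(2\nu_{j-1}+f_1)\bigr\}\Psi_j
 +(z+\delta)\Psi_{j+1}
 \label{eq:system}
\end{equation}
for $-n\le j\le m$, with $\Psi_{-n-1}=\Psi_{m+1}=0$. We also put
\begin{equation}
 A=\frac{X(X'-\sigma-\epsilon)+2x_1x_2}{2\theta},\qquad
 \widehat B_0=(1-z)^{-A}B_0,\qquad \widehat B_1=B_1.
 \label{eq:A}
\end{equation}

\begin{proposition}[Characterization of the block]
\label{prop:system}
Under \eqref{eq:specialization}, the solutions of \eqref{eq:system} in $\mathbb C((z))^{N+1}$ form a one-dimensional space. For a nonzero solution, $\Psi_{-n}$ is a nonzero multiple of $(z+\delta)^n\widehat B_r(z)$.
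\end{proposition}

\begin{proof}
Let $\psi z^k$ be the lowest term of a nonzero solution. If $r=1$, the system gives $\nu_j\psi_j=0$, so only $\psi_0$ is nonzero. The equation for $j=0$, divided by $z$, then gives $k=0$. If $r=0$, it gives
\[
 \psi_{j+1}=\theta\bigl(k+j(\sigma-j\theta)\bigr)\psi_j.
\]
Take the largest $j$ with $\psi_j\ne0$. Since $\sigma$ and $\theta$ are algebraically independent, $j=k=0$. In both cases a solution is determined by the constant term of $\Psi_0$, so the dimension is at most one.

To construct a solution, put $R(\zeta)=\zeta(\zeta+\delta)$. Then $\tau=(Rw)'/w=\tau_1\zeta+\tau_0$ is linear, with
\[
 \tau_1=-a-b-2(N-1)\theta,\qquad
 \tau_0=\begin{cases}-\gamma_+p-1,&r=0,\\1,&r=1.\end{cases}
\]
Let $e_k$ be the elementary symmetric polynomials in $d_i=\zeta_i-z$, with superscripts marking omitted variables. Below, $R,R',\tau$ without an argument are evaluated at $z$. Since $R(\zeta_i)=R+R'd_i+d_i^2$, we have
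\begin{align*}
 \mathcal U^{-1}\partial_z(e_k\mathcal U)
 ={}&-(a+1)(N-k+1)e_{k-1}-a\sum_ie_k^{(i)}/d_i,\\
 \mathcal U^{-1}\sum_i\partial_{\zeta_i}\bigl(R(\zeta_i)e_k^{(i)}\mathcal U\bigr)
 ={}&\sum_i\bigl(aR/d_i+\tau+aR'+(\tau_1+a)d_i\bigr)e_k^{(i)}\\
 &+2\theta\sum_{i<i'}\Bigl((R'+d_i+d_{i'})e_k^{(ii')}
       +(d_id_{i'}-R)e_{k-1}^{(ii')}\Bigr).
\end{align*}
With $l=N-k$, the sum over pairs equals
\[
 \binom l2R'e_k+\Bigl((k+1)(l-1)+\binom{k+1}2\Bigr)e_{k+1}
 -\binom{l+1}2Re_{k-1}.
\]
Add $R$ times the first identity to the second and integrate. By (R1) and (R2), the integrals $I_k=\int e_k\,\mathcal U\,d^N\zeta$ satisfy the recurrence of \cite{Forrester,FR} in the form
\begin{equation}
 \begin{aligned}
 RI_k'={}&l\bigl\{\tau+(a+(l-1)\theta)R'\bigr\}I_k
 -(k+1)(b+k\theta)I_{k+1}\\
 &-(l+1)(a+1+l\theta)RI_{k-1}.
 \end{aligned}
 \label{eq:Aomoto}
\end{equation}

Let $\Omega=\Pi$ for $r=1$, and $\Omega=(1-z)^{m(b'+x_2)}\Pi$ for $r=0$. In both cases $R\,\Omega'/\Omega=m(\tau+(x_2-1)R')$. For $k=n+j$ put
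\[
 \Psi_j=(-\theta)^kk!\prod_{i=0}^{k-1}(b+i\theta)\cdot
 \frac{I_k}{(z+\delta)^j\,\Omega}\in\mathbb C((z)).
\]
Substitute this into \eqref{eq:Aomoto}. In the resulting expression for $\theta R\Psi_j'$, the coefficient of $\Psi_{j+1}$ is $z+\delta$. That of $\Psi_{j-1}$ is
\[
 z\,\theta(l+1)\,(a+1+l\theta)\,\theta k\,(b+(k-1)\theta)=zf(\nu_{j-1}).
\]
Since $\theta l=x_1+\nu_j$ and $a+(l-1)\theta=x_2-1+\nu_j$, the coefficient of $\Psi_j$ is
\[
 \nu_j\bigl\{\tau+(x_1+x_2-1+\nu_j)R'+z\bigr\}.
\]
This agrees with \eqref{eq:system}, because
\[
 \tau_0+\delta(x_1+x_2-1+v)=g(v),\qquad
 \tau_1+2x_1+2x_2-1=f_1+2\theta.
\]
Finally, $\Psi_{-n}=(z+\delta)^nI_0/\Omega$, and $A=ab'/2\theta+m(b'+x_2)$ under \eqref{eq:specialization}. Proposition~\ref{prop:block} now gives the last assertion.
\end{proof}

\section{Expansion over pairs of partitions}
\label{sec:expansion}

\subsection{Corner boxes and Jack functions}

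Let $\theta$ be irrational, and write $\lambda+s$ for the diagram obtained by adding a box $s$. Define
\begin{equation}
 Y_\lambda(v)=v\prod_{s\in\lambda}S(\ct(s)-v)
 =\frac{\prod_{s\text{ addable}}(v-\ct(s))}
       {\prod_{s\text{ removable}}(v-\epsilon-\ct(s))}
 =v-\frac{\theta|\lambda|}v+O(v^{-2}).
 \label{eq:Y}
\end{equation}
For an addable box $s$, let $\pi_\lambda(s)$ be the residue of $1/Y_\lambda$ at $\ct(s)$.

Let $P_\lambda$ be the monic Jack function with parameter $1/\theta$, and put
\[
 J_\lambda=\prod_{s\in\lambda}\bigl(a(s)+\theta\ell(s)+\theta\bigr)\,P_\lambda.
\]
We regard $J_\lambda$ as a polynomial $J_\lambda(\mathbf t)$ in the rescaled power sums $t_k=\theta p_k$. Its coefficient of $t_1^{|\lambda|}$ is one. By \cite[Chapter~VI, Section~10]{Macdonald},
\begin{equation}
 J_\lambda(u,u,\dots)=(u)_\lambda,\qquad
 \sum_\lambda\frac{J_\lambda(\mathbf t)J_\lambda(\mathbf t')}{h_\lambda}
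 =\exp\sum_{k\ge1}\frac{t_kt_k'}{\theta k}.
 \label{eq:Cauchy}
\end{equation}
Kerov's formulas for the transition and co-transition probabilities \cite[Lemma~7.2 and Theorem~6.7]{Kerov} read, in this normalization,
\begin{equation}
 t_1J_\lambda=\sum_{s\text{ addable}}\pi_\lambda(s)J_{\lambda+s},
 \qquad
 \Res_{v=\ct(s)}\frac{Y_{\lambda+s}(v+\epsilon)}{h_{\lambda+s}}
 =-\frac{\pi_\lambda(s)}{h_\lambda}.
 \label{eq:Kerov}
\end{equation}

For $u\in\{-\theta,\epsilon\}$, we attach to the second partition the reflected data
\[
 t^*=-u-\ct(t),\qquad \bar Y_\mu(v)=-Y_\mu(-u-v).
\]
The reflection preserves the residues in \eqref{eq:Kerov}. That is, at $v=t^*$ the function $1/\bar Y_\mu(v)$ has residue $\pi_\mu(t)$, and $\bar Y_{\mu+t}(v-\epsilon)/h_{\mu+t}$ has residue $-\pi_\mu(t)/h_\mu$. Directly from \eqref{eq:E},
\begin{equation}
 \frac{E_{\lambda+s,\mu}(u)}{E_{\lambda,\mu}(u)}=\bar Y_\mu(\ct(s)),
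 \qquad
 \frac{E_{\lambda,\mu+t}(u)}{E_{\lambda,\mu}(u)}=-Y_\lambda(t^*).
 \label{eq:E-ratio}
\end{equation}
In $\mathbb Z+\mathbb Z\theta$, the points $\ct(s)$ and $\ct(s)+\epsilon$ have nonpositive coefficient of $\theta$, while $t^*$ and $t^*-\epsilon$ have positive coefficient. Hence the zeros and poles coming from $\lambda$ never meet those coming from $\mu$, and all poles in $v$ below are simple.

\subsection{Dyson--Schwinger equations}

In this subsection $u=-\theta$. Let $f(v)=v^4+f_1v^3+f_2v^2+\cdots$ be any monic quartic, and let $g(v)=g(0)+\delta v$ have no zero in $\mathbb Z+\mathbb Z\theta$. Put
\begin{equation}
 \mathsf w(\lambda,\mu)=\frac{(-z)^{|\lambda|}z^{|\mu|}}
 {h_\lambda h_\mu E_{\lambda,\mu}(-\theta)}
 \prod_{s\in\lambda}\frac{f(\ct(s))}{g(\ct(s)+\epsilon)}
 \prod_{t\in\mu}\frac{f(t^*)}{g(t^*)}.
 \label{eq:auxiliary}
\end{equation}
For a function $F$ of $(\lambda,\mu)$, let $\langle F\rangle=\sum_{\lambda,\mu}\mathsf w(\lambda,\mu)F(\lambda,\mu)$, a formal series in $z$. We often suppress the subscripts $\lambda,\mu$.

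We use the observable
\begin{equation}
 Q_\lambda(y)=\prod_{s\in\lambda}\frac{y-1-\ct(s)}{y-\ct(s)}
 =\prod_{i\ge1}\frac{y+(i-1)\theta-\lambda_i}{y+(i-1)\theta}
 =\sum_{j\ge0}\frac{\mathsf e_j(\lambda)}{(-\theta)^jj!}\,q_j(y),
 \label{eq:Q}
\end{equation}
where $q_j(y)=\prod_{i=0}^{j-1}(y+i\theta)^{-1}$. The last equality defines $\mathsf e_j(\lambda)$. One has $\mathsf e_0=1$ and $\mathsf e_1=\theta|\lambda|$, and $\mathsf e_j(\lambda)=0$ if $\lambda$ has fewer than $j$ rows. Moreover,
\begin{equation}
 Y(y)=y\,Q(y)/Q(y+\theta).
 \label{eq:YQ}
\end{equation}

Introduce the following rational functions of $v$:
\begin{gather*}
 \sG=\frac{zf}{Y\bar Y},\qquad
 \sA(v)=(gY)(v+\epsilon),\qquad
 \sB(v)=g(v)\bar Y(v-\epsilon)-\sG(v),\\
 \sC(v)=(Y\sB)(v+\epsilon),\qquad
 \sD=-\frac{zf}Y.
\end{gather*}
For a rational function $F$, let $F_+$ be its polynomial part and $F_-=F-F_+$. Let $\res F$ be the sum of its finite residues, which is the coefficient of $v^{-1}$ at infinity.

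\begin{lemma}[Cancellation of poles]
\label{lem:poles}
One has
\begin{gather}
 \langle Q(y)\sB_-(y)\rangle=\langle Q(y)\res(\sA+\sB)\rangle
 =-\langle Q(y)\sA_-(y-1)\rangle,
 \label{eq:DS-one}\\
 \bigl\langle Q(y)\bigl(\sC_-(y-1)+\sD_-(y)\bigr)\bigr\rangle=0.
 \label{eq:DS-two}
\end{gather}
\end{lemma}

\begin{proof}
Equations \eqref{eq:Kerov} and \eqref{eq:E-ratio} give
\begin{align}
 \mathsf w(\lambda+s,\mu)\Res_{v=\ct(s)}\sA_{\lambda+s}
 &=\mathsf w(\lambda,\mu)\Res_{v=\ct(s)}\sG_{\lambda,\mu},
 \label{eq:add-s}\\
 \mathsf w(\lambda,\mu+t)\Res_{v=t^*}g(v)\bar Y_{\mu+t}(v-\epsilon)
 &=\mathsf w(\lambda,\mu)\Res_{v=t^*}\sG_{\lambda,\mu}.
 \label{eq:add-t}
\end{align}
Fix $\lambda$ and sum over $\mu$. By \eqref{eq:add-t}, the poles of $\sB$ at the points $t^*$ cancel. So do the poles of $\sC$ at the points $t^*-\epsilon$, since $Y$ does not depend on $\mu$.

The remaining poles of $\sA$ and $\sC$ are at the contents of the removable boxes of $\lambda$. Those of $\sB$ and $\sD$ are at the contents of the addable boxes. We may therefore organize all sums by triples $(\lambda,\mu,s)$ with $s$ addable to $\lambda$. Let $\varrho$ be the common value in \eqref{eq:add-s}. The triple contributes
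\[
 \varrho\,\frac{Q_{\lambda+s}(y)}{y-1-\ct(s)}
 =\varrho\,\frac{Q_\lambda(y)}{y-\ct(s)}
 =\varrho\,\bigl(Q_\lambda(y)-Q_{\lambda+s}(y)\bigr)
\]
to $\langle Q\sA_-(y-1)\rangle$. It contributes the negative of this to each of $\langle Q\sB_-(y)\rangle$ and $\langle Q\res(\sA+\sB)\rangle$. This proves \eqref{eq:DS-one}.

Since $\sC(v)=\sA(v)\bar Y(v)-(zf/\bar Y)(v+\epsilon)$ and $\sD=-\sG\bar Y$, the residues of $\sC$ and $\sD$ at $\ct(s)$ are those of $\sA$ and $\sB$ multiplied by the same number $\bar Y_\mu(\ct(s))$. Each triple thus contributes zero to \eqref{eq:DS-two}.
\end{proof}

\begin{proposition}[Three-term relation]
\label{prop:three-term}
The series $\Psi_j=\langle\mathsf e_j(\lambda)\rangle$ satisfy equation \eqref{eq:system} for every $j\ge1$.
\end{proposition}

\begin{proof}
Put $\hat y=y-\theta$, $K_1=-\theta|\lambda|$, and $K=-\theta(|\lambda|+|\mu|)$. Write
\[
 Y(v)=v+\sU(v),\qquad \bar Y(v-\epsilon)=v-1+\sV(v),
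\]
so that $\sU=K_1/v+O(v^{-2})$ and $\sV=(K-K_1)/v+O(v^{-2})$. Define
\[
 (\mathcal NF)(y)=\hat y\,\bigl(F(y)-F(\hat y)\bigr),\qquad
 \mathcal H(y)=g(\hat y)\,\mathcal N\langle Q\rangle(y).
\]
By \eqref{eq:YQ}, one has $Q(y)Y(\hat y)=\hat yQ(\hat y)$, and hence $Q(y)\sU(\hat y)=-\mathcal NQ(y)$. We use square brackets for divided differences. In particular,
\[
 f[v,v',0]=v^2+vv'+v'^2+f_1(v+v')+f_2.
\]

We first rewrite \eqref{eq:DS-one}. From $Y\bar Y=v(v-\theta)(1+K/v^2+O(v^{-3}))$ we get $\sG_+=z(f[v,\theta,0]-K)$. Therefore
\[
 \widetilde{\sB}(v):=\sB_+(v)+\delta K_1
 =(v-1)g(v)+(z+\delta)K-zf[v,\theta,0].
\]
Since $\sA_-(y-1)=g(\hat y)\sU(\hat y)-\delta K_1$, equation \eqref{eq:DS-one} becomes
\begin{equation}
 \begin{aligned}
 \langle Q(y)\sB(y)\rangle&=\langle Q(y)\widetilde{\sB}(y)\rangle+\mathcal H(y),\\
 \bigl\langle Q(y)\bigl(\res(\sA+\sB)-\delta K_1\bigr)\bigr\rangle&=\mathcal H(y).
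 \end{aligned}
 \label{eq:DS-H}
\end{equation}

Next we compute the polynomial parts of $\sC$ and $\sD$. We have
\[
 Y\sB=v\sB+(v-1)g\sU+g\sU\sV-\sG\sU.
\]
Here $g\sU\sV=O(v^{-1})$ and $\res(g\sU)=\res\sA$, so
\[
 (Y\sB)_+=v\widetilde{\sB}+\res(\sA+\sB)-\delta K_1-(\sG\sU)_+.
\]
Also $\sD=-zf/v+\sG\sU\,\bar Y/v$, where $\sG\sU=O(v)$ and $\bar Y/v=1-\theta/v+O(v^{-2})$. Hence
\[
 \sD_+(y)=-zf[y,0]+(\sG\sU)_+(\hat y).
\]
As $\sC_+(y-1)=(Y\sB)_+(\hat y)$, the terms $(\sG\sU)_+$ cancel in the sum. This is the reason for choosing $u=-\theta$. We obtain
\begin{equation}
 \sC_+(y-1)+\sD_+(y)
 =\hat y\widetilde{\sB}(\hat y)+\res(\sA+\sB)-\delta K_1-zf[y,0].
 \label{eq:polynomial-parts}
\end{equation}
On the other hand, \eqref{eq:YQ} gives
\begin{equation}
 Q(y)\bigl(\sC(y-1)+\sD(y)\bigr)
 =\hat y\,Q(\hat y)\sB(\hat y)-\frac{zf(y)}y\,Q(y+\theta).
 \label{eq:full-values}
\end{equation}
By \eqref{eq:DS-two}, the average of \eqref{eq:full-values} equals that of $Q(y)$ times \eqref{eq:polynomial-parts}. Using the first identity of \eqref{eq:DS-H} at $\hat y$ and the second at $y$, we find
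\begin{equation}
 \bigl\langle\widetilde{\sB}(\hat y)\,\mathcal NQ(y)\bigr\rangle
 +\mathcal H(y)-\hat y\,\mathcal H(\hat y)
 +z\Bigl\langle\frac{f(y)}yQ(y+\theta)-f[y,0]Q(y)\Bigr\rangle=0.
 \label{eq:TQ}
\end{equation}

It remains to expand \eqref{eq:TQ} in the linearly independent functions $q_j$. With $\nu=\nu_j$, one has
\[
 \hat y\,q_j(\hat y)=(\hat y-\nu)q_j,\quad
 \mathcal Nq_j=\nu q_j,\quad
 q_j(y+\theta)=y\,q_{j+1},\quad
 (y-\nu)q_{j+1}=q_j.
\]
The linear operator applied to $Q$ in \eqref{eq:TQ} therefore sends $q_j$ to
\begin{multline*}
 zf(\nu)q_{j+1}+\nu q_j\Bigl\{\hat yg(\hat y)-(\hat y-\nu)g(\hat y-\theta)
 +(z+\delta)K\\
 +z\bigl(f[y,\nu,0]-f[\hat y,\theta,0]\bigr)\Bigr\}.
\end{multline*}
Here
\begin{align*}
 \hat yg(\hat y)-(\hat y-\nu)g(\hat y-\theta)
 &=\nu g(\nu)+\delta\nu_{j-1}(\hat y-\nu),\\
 f[y,\nu,0]-f[\hat y,\theta,0]
 &=\nu(2\nu_{j-1}+f_1)+\nu_{j-1}(\hat y-\nu),
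\end{align*}
and $(\hat y-\nu)q_j=q_{j-1}$ for $j\ge1$. The image of $q_j$ is thus
\begin{multline*}
 zf(\nu_j)q_{j+1}+(z+\delta)\nu_j\nu_{j-1}q_{j-1}\\
 +\nu_j\bigl\{\nu_jg(\nu_j)+z\nu_j(2\nu_{j-1}+f_1)+(z+\delta)K\bigr\}q_j.
\end{multline*}
Insert \eqref{eq:Q}, take the coefficient of $q_j$ for $j\ge1$, and multiply by $(-\theta)^{j-1}(j-1)!$. Since $\langle K\mathsf e_j\rangle=-\theta z\Psi_j'$, the result is \eqref{eq:system}.
\end{proof}

\subsection{The rank-one block and the regular block}

\begin{theorem}[Factorized formula]
\label{thm:rank-one}
With the parameters \eqref{eq:dictionary}, the weights \eqref{eq:weights}, and the exponent \eqref{eq:A}, one has
\begin{align}
 B_1(z)&=\sum_{\lambda,\mu}(-z)^{|\lambda|}z^{|\mu|}\,W_4(\lambda,\mu),
 \label{eq:rank-one}\\
 B_0(z)&=(1-z)^A\sum_{\lambda,\mu}z^{|\lambda|+|\mu|}
 \frac{W_4(\lambda,\mu)}{(\epsilon+\sigma)_\lambda(\epsilon-\sigma)_\mu}.
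 \label{eq:rank-zero}
\end{align}
The sums run over all pairs of partitions. The coefficients of each power of $z$ agree as rational functions of $\theta,x_1,\dots,x_4,\sigma$.
\end{theorem}

\begin{proof}
Let $Z_r$ be the sum over partitions in the formula for $B_r$. We must show that $Z_r=\widehat B_r$. First impose \eqref{eq:specialization}, and take $f$ and $g$ in \eqref{eq:auxiliary} from \eqref{eq:fg}. Then $f(-m\theta)=f((n+1)\theta)=0$. So $\mathsf w(\lambda,\mu)$ vanishes unless $\lambda$ has at most $m$ rows and $\mu$ has at most $n$ rows.

\emph{Step 1: a solution of the full system.}
Put $\bar\Psi_j=\langle\mathsf e_j(\mu)\rangle$ and
\[
 \Psi_j=\langle\mathsf e_j(\lambda)\rangle\quad(j\ge0),\qquad
 \Psi_{-j}=\Bigl(\frac{z+\delta}z\Bigr)^j
 \frac{\bar\Psi_j}{\prod_{i=1}^jf(i\theta)}\quad(0\le j\le n).
\]
The denominators are nonzero, and $\Psi_{m+1}=\bar\Psi_{n+1}=0$. The equations \eqref{eq:system} with positive index hold by Proposition~\ref{prop:three-term}. The equation with index zero amounts to $\theta z\Psi_0'=\Psi_1+\bar\Psi_1$, which holds because $\mathsf e_1(\lambda)=\theta|\lambda|$.

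For negative indices, note that \eqref{eq:auxiliary} is invariant under
\[
 \lambda\leftrightarrow\mu,\qquad z\mapsto-z,\qquad
 f(v)\mapsto f(\theta-v),\qquad g(v)\mapsto g(1-v).
\]
This replaces $\delta$ by $-\delta$ and $f_1$ by $-f_1-4\theta$. Proposition~\ref{prop:three-term} therefore gives, for $j\ge1$,
\begin{multline*}
 \theta z(z+\delta)\bar\Psi_j'=zf(j\theta)\bar\Psi_{j-1}+(z+\delta)\bar\Psi_{j+1}\\
 +\nu_{-j}\bigl\{g(\nu_{-j})+\delta+z(2\nu_{-j-1}+f_1)\bigr\}\bar\Psi_j.
\end{multline*}
When this is rewritten in terms of $\Psi_{-j}$, the derivative of $(z/(z+\delta))^j$ cancels the term $\nu_{-j}\delta$. What remains is \eqref{eq:system} with index $-j$. Since $\Psi_0\ne0$, Proposition~\ref{prop:system} shows that $\bar\Psi_n$ is a nonzero multiple of $z^n\widehat B_r$.

\emph{Step 2: removal of a column.}
Let $\mu$ have at most $n$ rows. Divide \eqref{eq:Q} by $q_n(y)$ and set $y=-(n-1)\theta$. This gives
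\[
 \mathsf e_n(\mu)=\theta^nn!\prod_{i=1}^n\bigl(\mu_i+(n-i)\theta\bigr).
\]
So only partitions $\mu=\hat\mu+(1^n)$ contribute to $\bar\Psi_n$. The hooks of the first column give the first equality in
\begin{equation}
 \frac{h_\mu}{h_{\hat\mu}}
 =\prod_{i=1}^n\bigl(\mu_i+(n-i)\theta\bigr)\bigl(\hat\mu_i+(n-i+1)\theta\bigr)
 =\mathsf e_n(\mu)\,\frac{(n\theta+1)_{\hat\mu}}{(n\theta)_{\hat\mu}},
 \label{eq:column-hook}
\end{equation}
and the second follows by telescoping along rows. Another telescoping product is
\[
 \prod_{i=0}^{n-1}S(v-i\theta)=\frac{(v+1)(v-n\theta)}{v(v+1-n\theta)}.
\]
Removing the column lowers every other content by one, and $-\theta+1=\epsilon$. Taking $v=\ct(s)-\theta$ for $s\in\lambda$, and using $x_3=\epsilon-n\theta$, we get
\begin{equation}
 E_{\lambda,\mu}(-\theta)
 =(-\theta)^nn!\,\frac{(x_3-1)_\lambda}{(x_3)_\lambda}\,E_{\lambda,\hat\mu}(\epsilon).
 \label{eq:column-E}
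\end{equation}
The values $t^*$ for $t\in\mu$ are $\theta,2\theta,\dots,n\theta$ and the numbers $-\epsilon-\ct(t)$ for $t\in\hat\mu$. Apart from the constant from the first column, the values of $f$ in \eqref{eq:auxiliary} thus multiply to
\[
 (x_3-1)_\lambda\,(n\theta+1)_{\hat\mu}
 \prod_{i\ne3}(x_i)_\lambda(\epsilon-x_i)_{\hat\mu}.
\]
Equations \eqref{eq:column-hook} and \eqref{eq:column-E} convert the first two factors into $(x_3)_\lambda(\epsilon-x_3)_{\hat\mu}$. Hence
\[
 \mathsf e_n(\mu)\,\mathsf w(\lambda,\mu)
 =Cz^n\,\frac{(-z)^{|\lambda|}z^{|\hat\mu|}\,W_4(\lambda,\hat\mu)}
 {\prod_{s\in\lambda}g(\ct(s)+\epsilon)\prod_{t\in\hat\mu}g(-\epsilon-\ct(t))},
\]
where $C\ne0$ is independent of the partitions. By \eqref{eq:fg}, the fraction is the general term of $Z_r$. It vanishes if $\hat\mu$ has more than $n$ rows. Thus $\bar\Psi_n=Cz^nZ_r$. Comparing with Step~1 and using the constant terms, we conclude that $Z_r=\widehat B_r$.

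\emph{Step 3: general parameters.}
Take the difference of the coefficients of $z^k$. By Theorem~\ref{thm:existence} and the remark before it, this is a rational function whose denominator depends only on $\theta$ and $\sigma$. For fixed $m,n$, its numerator vanishes at $x_1=m\theta$, $x_3=\epsilon-n\theta$ for a dense subset of a real open set of the remaining parameters. It therefore vanishes for all their values. Since $m,n\ge1$ are arbitrary, the numerator is zero.
\end{proof}

\begin{corollary}
\label{cor:symmetry}
The coefficient of $z^k$ in $B_1$ is symmetric in $x_1,\dots,x_4$ and has degree at most $k$ in each of them. Moreover,
\[
 B_1(z)=\lim_{\sigma\to\infty}(1+\sigma z)^{-A}B_0(-\sigma z),
\]
and the limit holds separately for every pair $(\lambda,\mu)$.
\end{corollary}

\begin{proof}
The first two properties hold for each $W_4(\lambda,\mu)$ with $|\lambda|+|\mu|=k$. For the limit, use $(\epsilon+\sigma)_\lambda(\epsilon-\sigma)_\mu\sim\sigma^{|\lambda|}(-\sigma)^{|\mu|}$.
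\end{proof}

For the summed series, this is the confluence proposed in \cite{LNR} and established in \cite{NN}.

\subsection{The rank-two block}

For $|\lambda|=2k$, let $\chi_\lambda$ be the coefficient of $t_2^k$ in $J_\lambda$. For example, $\chi_{(2)}=1$ and $\chi_{(1,1)}=-\theta$. Consider the series in two sets of variables
\[
 \mathcal T(\mathbf t,\bar{\mathbf t})
 =\sum_{\lambda,\mu}W_3(\lambda,\mu)J_\lambda(\mathbf t)J_\mu(\bar{\mathbf t})
 =\sum_{d\ge0}\mathcal T_d,
\]
where $\mathcal T_d$ collects the terms with $|\lambda|+|\mu|=d$.

\begin{lemma}[Translation identity]
\label{lem:translation}
Let $\varkappa=\bigl(x_1x_2+(x_3-\epsilon)X\bigr)/\theta$. Then, as formal series,
\[
 e^{h(\partial_{t_1}+\partial_{\bar t_1})}\,\mathcal T
 =\sum_{d\ge0}(1-h)^{-\varkappa-d}\,\mathcal T_d.
\]
\end{lemma}

\begin{proof}
Differentiating the Cauchy identity \eqref{eq:Cauchy} and using the Pieri rule \eqref{eq:Kerov} gives
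\[
 \theta\,\partial_{t_1}\frac{J_\nu}{h_\nu}
 =\sum_{\lambda+s=\nu}\pi_\lambda(s)\frac{J_\lambda}{h_\lambda}.
\]
Take $u=\epsilon$ and $F(v)=\prod_{i=1}^3(v+x_i)$. By \eqref{eq:E-ratio}, the coefficient of $J_\lambda(\mathbf t)J_\mu(\bar{\mathbf t})$ in $\theta(\partial_{t_1}+\partial_{\bar t_1})\mathcal T$ is $W_3(\lambda,\mu)$ times
\[
 \sum_s\frac{\pi_\lambda(s)F(\ct(s))}{\bar Y_\mu(\ct(s))}
 +\sum_t\frac{\pi_\mu(t)F(t^*)}{Y_\lambda(t^*)}
 =\res\frac F{Y_\lambda\bar Y_\mu}.
\]
With $d=|\lambda|+|\mu|$, one has $Y_\lambda\bar Y_\mu=v(v+\epsilon)(1-\theta d/v^2+O(v^{-3}))$. The residue is therefore
\[
 \frac{F(0)-F(-\epsilon)}\epsilon+\theta d=\theta(\varkappa+d).
\]
Thus $(\partial_{t_1}+\partial_{\bar t_1})\mathcal T_{d+1}=(\varkappa+d)\mathcal T_d$. Iterating and summing the binomial series proves the lemma.
\end{proof}

\begin{theorem}[Rank-two formula]
\label{thm:rank-two}
With the parameters \eqref{eq:dictionary}, one has
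\begin{equation}
 B_2(z)=\sum_{k,l\ge0}(-z^2)^kz^{2l}
 \sum_{|\lambda|=2k,\ |\mu|=2l}\chi_\lambda\,\chi_\mu\,W_3(\lambda,\mu),
 \label{eq:rank-two}
\end{equation}
coefficientwise as rational functions of $\theta,x_1,x_2,x_3$. In particular, $B_2$ is symmetric in $x_1,x_2,x_3$.
\end{theorem}

\begin{proof}
As in Step~3 above, it suffices to treat the screening specialization. Fix $m,n,\theta,a$. We consider the rank-one block with these data and let $b\to\infty$ through admissible values. Put
\[
 L^2=\epsilon-x_4=b+1+(n-1)\theta,\qquad h=L^2z,\qquad \hat z=\frac{Lz}{1-h}.
\]
For each $L$, the map $z\mapsto\hat z$ is an invertible formal change of variable. We compute in two ways the limit of $(1-h)^\varkappa B_1(z)$, coefficientwise in $\hat z$.

By \eqref{eq:rank-one} and \eqref{eq:Cauchy}, $B_1(z)$ is the value of $\mathcal T$ at $t_k=x_4(-z)^k$ and $\bar t_k=L^2z^k$. Here $t_1=h-\epsilon z$ and $\bar t_1=h$. By Lemma~\ref{lem:translation}, $(1-h)^\varkappa B_1(z)$ is then the value of $\mathcal T$ at
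\[
 t_1=-\frac{\epsilon\hat z}L,\quad \bar t_1=0,\qquad
 t_k=(\epsilon-L^2)\Bigl(-\frac{\hat z}L\Bigr)^k,\quad
 \bar t_k=L^2\Bigl(\frac{\hat z}L\Bigr)^k\quad(k\ge2).
\]
As $L\to\infty$, we have $t_2\to-\hat z^2$ and $\bar t_2\to\hat z^2$, and all other variables tend to zero. Since $\mathcal T$ does not depend on $L$, the limit is the right-hand side of \eqref{eq:rank-two} at $\hat z$.

On the other hand, Proposition~\ref{prop:block} gives
\[
 B_1(z)=\mathbb E\Bigl[\prod_i(1+z\xi_i)^b\prod_j(1-z\eta_j)^a
 \prod_{i,j}(1+z\xi_i-z\eta_j)^{2\theta}\Bigr].
\]
Homogeneity of the $\xi$-weight gives, for every polynomial $F$,
\[
 \mathbb E\bigl[e^{h\sum_i\xi_i}F(\xi)\bigr]
 =(1-h)^{-mx_2}\,\mathbb E\bigl[F(\xi/(1-h))\bigr].
\]
Apply this to the coefficients of $e^{-h\sum_i\xi_i}G_1$, and put $\eta_j=L^2+L\hat\eta_j$. Using $(1-h)^{-1}=1+L\hat z$ and $\varkappa=mx_2-n(a+2m\theta)$, we obtain
\begin{multline*}
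 (1-h)^\varkappa B_1(z)=\mathbb E\Bigl[
 \prod_ie^{-L\hat z\xi_i}\Bigl(1+\frac{\hat z\xi_i}L\Bigr)^b
 \prod_j(1-\hat z\hat\eta_j)^a\\
 \times\prod_{i,j}\Bigl(1+\Bigl(\hat z^2+\frac{\hat z}L\Bigr)\xi_i
 -\hat z\hat\eta_j\Bigr)^{2\theta}\Bigr].
\end{multline*}
Since $b-L^2$ is constant, each $\hat z$-coefficient of the integrand is a polynomial of bounded degree that converges to the corresponding coefficient of $G_2(\hat z;\xi,\hat\eta)$.

The $\xi$-weights of ranks one and two coincide. The one-variable weight of $\hat\eta_j$ is proportional to $(1+\hat\eta/L)^be^{-L\hat\eta}$ on $\hat\eta>-L$. This function is log-concave and converges pointwise to $e^{-\hat\eta^2/2}$. For large $L$ it is therefore bounded by a constant times $e^{-|\hat\eta|/4}$, and all moments converge by dominated convergence. The limit is $\mathbb E[G_2]$, which equals $B_2(\hat z)$ by Proposition~\ref{prop:block}.
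\end{proof}

\section{Hilbert schemes and geometric realization}
\label{sec:hilbert}

\subsection{Tautological classes and cycles}

We follow the conventions of \cite[Section~5.1]{Nagoya2026}. The torus $(\mathbb C^\times)^2$ acts on $\mathbb C^2$ with weights $(\theta\hbar,-\hbar)$. All classes below are homogeneous, so we set $\hbar=1$. The two coordinate functions then have weights $-\theta$ and $1$, and the canonical bundle is the character $\omega$ of weight $\epsilon$. The fixed points of $\Hilb^k(\mathbb C^2)$ are the monomial ideals $I_\lambda$ with $|\lambda|=k$. At $I_\lambda$, the tautological bundle $\mathcal V$ has weights $\ct(s)$, $s\in\lambda$.

On a product of two Hilbert schemes, let $\mathcal V_1,\mathcal V_2$ be the tautological bundles. Let $\mathcal I_1,\mathcal I_2$ be the universal ideal sheaves on its product with $\mathbb C^2$, and let $\mathrm{pr}$ be the projection along $\mathbb C^2$. Define
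\[
 \mathcal W=\mathcal V_1\oplus(\mathcal V_2\otimes\omega)^\vee,\qquad
 \mathcal E=\omega\otimes R\,\mathrm{pr}_*
 \operatorname{Cone}\bigl(\mathcal I_1\otimes^{\mathbf L}\mathcal I_2\to\mathcal O\bigr).
\]
The cone is supported on the union of the universal subschemes $\mathcal Z_1$ and $\mathcal Z_2$, which is finite over the base. In equivariant $K$-theory,
\begin{equation}
 \mathcal E=\omega\otimes\bigl(\mathcal V_1+\mathcal V_2
 -R\,\mathrm{pr}_*(\mathcal O_{\mathcal Z_1}\otimes^{\mathbf L}\mathcal O_{\mathcal Z_2})\bigr).
 \label{eq:E-class}
\end{equation}
We write $e$ for the equivariant Euler class, and $\mathbb C_x$ for a character of weight $x$ of an auxiliary torus that acts trivially on the base.

\begin{lemma}
\label{lem:restriction}
At the fixed point $(I_\lambda,I_\mu)$,
\[
 e(\mathcal W\otimes\mathbb C_x)=(-1)^{|\mu|}(x)_\lambda(\epsilon-x)_\mu,
 \qquad e(\mathcal E)=E_{\lambda,\mu}(\epsilon).
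\]
In particular, $e(\mathcal E)$ is defined and invertible in localized cohomology.
\end{lemma}

\begin{proof}
The weights of $\mathcal W$ are $\ct(s)$ for $s\in\lambda$ and $-\epsilon-\ct(t)$ for $t\in\mu$. This gives the first formula. In $K$-theory, $\mathcal O/I_\lambda$ is $\sum_{s\in\lambda}e^{\ct(s)}$ times the skyscraper sheaf $\mathcal O_0$. By the Koszul resolution, $\mathcal O_0\otimes^{\mathbf L}\mathcal O_0$ has character $(1-e^{-\theta})(1-e^{1})$. So \eqref{eq:E-class} has character
\[
 \sum_{s\in\lambda}e^{\epsilon+\ct(s)}+\sum_{t\in\mu}e^{\epsilon+\ct(t)}
 +\bigl(e^{1}+e^{-\theta}-e^{0}-e^{\epsilon}\bigr)
 \sum_{s\in\lambda,\,t\in\mu}e^{\epsilon+\ct(s)+\ct(t)}.
\]
No weight is zero, and the Euler class is \eqref{eq:E} at $u=\epsilon$.
\end{proof}

By localization, the fundamental class of an invariant closed subvariety is a combination $\sum_\lambda c_\lambda[I_\lambda]$ of fixed-point classes. The equivariant integral of a class $F$ over the subvariety is $\sum_\lambda c_\lambda F|_{I_\lambda}$. We use Nakajima's identification of the localized Borel--Moore homology of the Hilbert schemes with symmetric functions \cite{Nakajima1999,NakajimaMore}. In the normalization of \cite[Section~5.1]{Nagoya2026} with $\hbar=1$, it sends $[I_\lambda]$ to $J_\lambda$. The correspondence that adds a punctual subscheme of length $r$ at an arbitrary point acts as multiplication by $-p_r$.

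Let $H_k^{(r)}$ be the subvariety defined before \eqref{eq:intro-Hilbert}. Applying the correspondence $k$ times to the vacuum gives $k!\,[H_k^{(r)}]$. Hence, by \eqref{eq:Cauchy},
\begin{equation}
 \sum_{k\ge0}\Bigl(-\frac ur\Bigr)^k[H_k^{(r)}]=e^{up_r/r}
 =\sum_\lambda\frac{J_\lambda(t_j=u\,\delta_{j,r})}{h_\lambda}\,[I_\lambda].
 \label{eq:cycles}
\end{equation}

\subsection{The blocks as equivariant integrals}

\begin{theorem}
\label{thm:Hilbert}
For $r=1,2$ and the parameters \eqref{eq:dictionary}, the normalized irregular conformal block is
\[
 B_r(z)=\sum_{k,l\ge0}(-1)^l\Bigl(\frac{z^r}{r}\Bigr)^{k+l}
 \int_{H_k^{(r)}\times H_l^{(r)}}
 \frac{\prod_{i=1}^{5-r}e(\mathcal W\otimes\mathbb C_{x_i})}{e(\mathcal E)}.
\]
\end{theorem}

\begin{proof}
Apply \eqref{eq:cycles} with $u=-z^r$ on the first factor and $u=z^r$ on the second. The signs in Lemma~\ref{lem:restriction} multiply to $(-1)^{(5-r)rl}=1$. The right-hand side is therefore
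\[
 \sum_{\lambda,\mu}J_\lambda(t_j=-z^r\delta_{j,r})\,
 J_\mu(t_j=z^r\delta_{j,r})\,W_{5-r}(\lambda,\mu).
\]
This is \eqref{eq:rank-one} for $r=1$ and \eqref{eq:rank-two} for $r=2$.
\end{proof}

\end{document}
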